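\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\def\P{{\mathbb P}}

\begin{document}

\title[Dimension-free comparison of R\'enyi entropies]{A dimension-free comparison of all R\'enyi entropies of weighted Bernoulli sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zeroth-order R\'enyi entropy of a weighted sum of independent fair Bernoulli random variables is at most $9/2$ times its infinity-order R\'enyi entropy. This removes the logarithmic factor from a bound of Li and confirms a conjecture of Jain, Sah, and Sawhney up to the value of the constant. We obtain the conjectured constant $2$ asymptotically when the weights have large multiplicities, or when their dissociated subsets are small compared with the entropy. The dimension-free comparison extends to biased and $q$-ary random variables, with weights in any abelian group.
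\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The \textit{R\'enyi entropies} of a finitely supported random variable $X$ with mass function $f$ are the quantities
$$
H_\alpha(X)=\frac{1}{1-\alpha}\log\sum_{x:\,f(x)>0}f(x)^\alpha, \qquad 0\le\alpha\le\infty,
$$
read as limits for $\alpha=1$ and $\alpha=\infty$. They decrease from $H_0(X)$, the logarithm of the size of the support, through the Shannon entropy $H(X)=H_1(X)$, to $H_\infty(X)=-\log\max f$. An inequality $H_0(X)\le CH_\infty(X)$ therefore makes all of them comparable. It says that a single large atom forces the whole support to be small.

We study this inequality for weighted Bernoulli sums. Let $G$ be an abelian group and $w\in G^n$. For $x\in\Z^n$ write $\langle x,w\rangle=\sum_i x_iw_i$. Let $X$ be uniform on $\{0,1\}^n$, and put
$$
S_w=\langle X,w\rangle,\quad \rho(w)=\max_{t\in G}\P(S_w=t),\quad \cR(w)=\{\langle x,w\rangle: x\in\{0,1\}^n\}.
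$$
Thus $H_0(S_w)=\log|\cR(w)|$ and $H_\infty(S_w)=-\log\rho(w)$. The following conjecture is due to Jain, Sah, and Sawhney \cite{JSS21}. Its entropic form appears in Li \cite{Li26}, who credits it to Madiman.

\begin{conj}\label{conj:main}
Every $w\in\R^n$ satisfies $H_0(S_w)\le 2H_\infty(S_w)$.
\end{conj}

\begin{rmk}\label{rmk:history}
The constant cannot be smaller than $2$, since $w=(1,\dots,1)$ has $|\cR(w)|=n+1$ and $\rho(w)\sim\sqrt{2/(\pi n)}$. Upper bounds are often stated in the form
\begin{equation}\label{eq:delta}
\rho(w)\ge e^{-\varepsilon n}\quad\Longrightarrow\quad|\cR(w)|\le e^{\delta(\varepsilon)n}.
\end{equation}
In their work on bin packing, Nederlof, Pawlewicz, Swennenhuis, and W\c{e}grzycki \cite{NPSW23} showed that one can have $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. The rate was improved to $O(\sqrt\varepsilon)$ in \cite{JSS21}, and then to $O(\varepsilon\log(1/\varepsilon))$ by Li \cite{Li26}, who proved for $w\ne0$ that
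\begin{equation}\label{eq:Li}
H_0(S_w)\le\left(2+\log_2\frac{n\log2}{H_\infty(S_w)}\right)H_\infty(S_w).
\end{equation}
Li also showed that $H_\alpha(S_w)\le C_\alpha H_\infty(S_w)$ for $\alpha>0$, with $C_\alpha\sim\log_2(1/\alpha)$ as $\alpha\to0$. To our knowledge, no dimension-free bound was known at $\alpha=0$.
\end{rmk}

\subsection{Main results}

The first theorem replaces the logarithmic factor in \eqref{eq:Li} by an absolute constant.

\begin{thm}\label{thm:constant}
For every abelian group $G$ and every $w\in G^n$,
$$
H_0(S_w)\le\frac92H_\infty(S_w),\qquad\text{that is,}\qquad|\cR(w)|\le\rho(w)^{-9/2}.
$$
\end{thm}

\begin{rmk}
Hence \eqref{eq:delta} holds with $\delta(\varepsilon)=9\varepsilon/2$, which has the optimal order, and Li's constants $C_\alpha$ can be taken to be bounded. We do not prove Conjecture \ref{conj:main} in full: the best constant lies between $2$ and $9/2$.
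\end{rmk}

The second theorem reaches the constant $2$ asymptotically in two regimes. For $J\subseteq[n]$, write $w_J=(w_i)_{i\in J}$. Let $d(w)$ be the largest size of a set $J$ for which $w_J$ is \textit{dissociated}, meaning that $|\cR(w_J)|=2^{|J|}$.

\begin{thm}\label{thm:sharp}
Let $w\in\R^n$ be nonzero and let $m\ge2$ be an integer.
\begin{enumerate}
\item We have
$$
H_0(S_w)\le\left(2+\frac3m\right)H_\infty(S_w)+d(w)\log(18m^3).
$$
\item If every nonzero entry of $w$ occurs at least $k$ times, where $k>36m^3$, then
$$
H_0(S_w)\le\left(2+\frac3m\right)\frac{\log k}{\log k-\log(36m^3)}\,H_\infty(S_w).
$$
\end{enumerate}
\end{thm}

\begin{rmk}
Write $d=d(w)$. Taking $m=1+\lceil H_\infty(S_w)/d\rceil$ in (1) gives
\begin{equation}\label{eq:error}
H_0(S_w)\le2H_\infty(S_w)+O\left(d\log\left(2+\frac{H_\infty(S_w)}{d}\right)\right).
\end{equation}
So the conjecture holds with constant $2+o(1)$ whenever $d=o(H_\infty(S_w))$. Taking $m=\lceil\log k\rceil$ in (2) gives the constant
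$$
2+O\left(\frac{\log\log k}{\log k}\right)\qquad(k\to\infty),
$$
uniformly in the number of weights and in their values. This covers all weighted sums of independent $\mathrm{Bin}(k,1/2)$ variables. The example in Remark \ref{rmk:history} belongs to both regimes, so the limit $2$ is optimal in each.
\end{rmk}

The third theorem gives the dimension-free bounds for biased and $q$-ary variables that were asked for in \cite[Section 4]{Li26}.

\begin{thm}\label{thm:general}
Let $G$ be an abelian group.
\begin{enumerate}
\item Let $S=Y_1+\dots+Y_n$, where the $Y_i$ are independent discrete $G$-valued random variables, each of whose atoms has probability at least $p>0$. Then $H_0(S)\le(5/p)H_\infty(S)$.
\item Let $S=\langle U,w\rangle$, where $w\in G^n$ and $U$ is uniform on $\{0,\dots,q-1\}^n$ with $q\ge2$. Then $H_0(S)\le CH_\infty(S)$ for an absolute constant $C$, independent of $q$.
\end{enumerate}
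\end{thm}

The order $1/p$ in (1) is optimal, as a single Bernoulli variable with parameter $p$ shows.

\subsection{Comparison with related work}

Call $A\subseteq\{0,1\}^n$ a \textit{transversal} if $a\mapsto\langle a,w\rangle$ is a bijection from $A$ to $\cR(w)$, and let $B$ be a largest fiber of this map on $\{0,1\}^n$. The arguments of \cite{NPSW23,JSS21} rest on the fact that an element of $A+B+\dots+B$ determines its summand in $A$. Li \cite{Li26} couples $X$ with a uniform element of $B$ in order to pass from order $\alpha$ to order $2\alpha$. Each doubling costs one copy of $H_\infty(S_w)$, and this produces the logarithm in \eqref{eq:Li}. Our proofs do not iterate over the order. They run as follows.

\begin{enumerate}
\item \textbf{Theorem \ref{thm:constant}.} We allow arbitrary nonnegative integer coefficients and take the cheapest representation of each subset sum under a linear cost. These representations are sparse and form a down-set, as is familiar from toric ideals and integer programming \cite{Stu96,ES06}. We take the cost from the logarithmic gradient of a Fourier integral that majorizes $\rho(w)$. Convexity, used in the spirit of Hal\'asz \cite{Hal77}, then controls the sizes of the coefficients. Their supports are counted using the injectivity observation of \cite{NPSW23} and a comparison with a lazy walk, as in \cite{KKS95}.

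\item \textbf{Theorem \ref{thm:sharp}.} We encode subset sums using a random walk that jumps by $\pm m^jw_i$ at a rate proportional to $m^{-j}$. Its return probability is bounded below by a telescoping sum over the scales $j$, which gives the factor $2$. Randomized rounding then relates each subset sum to a likely position of the walk. Both steps use correlation inequalities of Ginibre \cite{Gin70}, Regev and Stephens-Davidowitz \cite{RS17}, and Price \cite{Pri16}.

\item \textbf{Theorem \ref{thm:general}.} We write each summand as a mixture involving fair coins and apply Theorem \ref{thm:constant} to the resulting random subfamily of weights.
\end{enumerate}

Throughout, $\N=\{0,1,2,\dots\}$ and $\one=(1,\dots,1)$. Vectors are compared coordinatewise, $|x|=\sum_ix_i$, and $[0,x]=\{y\in\N^n:y\le x\}$. A set $D\subseteq\N^n$ is a \textit{down-set} if $[0,x]\subseteq D$ for all $x\in D$.

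\section{Proof of Theorem \ref{thm:constant}}

Fix $w\in G^n$ and write $\rho=\rho(w)$. We may assume that $G$ is generated by the $w_i$. Let $\mu$ be the Haar probability measure on the dual of the discrete group $G$. For a character $\chi$ and for $t\in\N^n$, set
$$
c_i(\chi)=\frac{|1+\chi(w_i)|}2\in[0,1],\qquad Z(t)=\int\prod_{i=1}^nc_i^{t_i}\,d\mu,
$$
with $0^0=1$. Fourier inversion gives $\rho\le Z(\one)$.

\begin{lem}[Choice of cost]\label{lem:cost}
There is $\lambda\in[0,\infty)^n$ such that
$$
Z(t)\ge\rho\,e^{-\lambda\cdot(t-\one)}\qquad\text{for all }t\in\N^n.
$$
\end{lem}

\begin{proof}
Let $\nu$ be the probability measure with density $Z(\one)^{-1}\prod_ic_i$ with respect to $\mu$, and put $\lambda_i=-\int\log c_i\,d\nu$. This is finite because $c\log c$ is bounded on $(0,1]$. By Jensen's inequality,
\[
Z(t)\ge Z(\one)\int\prod_ic_i^{t_i-1}\,d\nu\ge\rho\,e^{-\lambda\cdot(t-\one)}.\qedhere
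\]
\end{proof}

\begin{defn}
A set $D\subseteq\N^n$ is \textit{separated} if $x\mapsto\langle x,w\rangle$ is injective on $D$.
\end{defn}

\begin{lem}[Counting supports]\label{lem:supports}
Every separated down-set $F\subseteq\{0,1\}^n$ satisfies
$$
|F|\le\rho^{-2},\qquad\sum_{y\in F}8^{-|y|}\le\rho^{-1},\qquad\sum_{y\in F}2^{-|y|/2}\le\rho^{-11/6}.
$$
\end{lem}

\begin{proof}
Let $B$ be a largest fiber, so that $|B|=2^n\rho$. For $b\in B$, put
$$
F_b^+=\{y\in F:y\le\one-b\},\qquad F_b^-=\{y\in F:y\le b\}.
$$
If $y\in F_b^+$, then $b+y\in\{0,1\}^n$. The vector $b+y$ determines $\langle y,w\rangle$, hence $y$, and hence $b$. Therefore $\sum_b|F_b^+|\le2^n$. Using $b-y$ in the same way gives $\sum_b|F_b^-|\le2^n$. Since $F$ is a down-set, each of its elements is the sum of an element of $F_b^+$ and an element of $F_b^-$. Thus $|F|\le|F_b^+||F_b^-|$ for every $b$, and
$$
|B|\sqrt{|F|}\le\sum_{b\in B}\frac{|F_b^+|+|F_b^-|}2\le2^n.
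$$
This is the first bound.

For the second, let $V\in\{-1,0,1\}^n$ have independent coordinates with $\P(V_i=1)=\P(V_i=-1)=1/8$. Then $\E\chi(V_iw_i)=(1+c_i(\chi)^2)/2\ge c_i(\chi)$. For $y\in F$, Fourier inversion gives
\begin{align*}
\P(\langle V,w\rangle=\langle y,w\rangle)&\ge8^{-|y|}\,\P\Big(\sum_{i:\,y_i=0}V_iw_i=0\Big)\\
&\ge8^{-|y|}Z(\one-y)\ge8^{-|y|}\rho.
\end{align*}
The events on the left are disjoint for distinct $y\in F$, so summing over $y$ proves the second bound. The third follows from H\"older's inequality:
\[
\sum_{y\in F}2^{-|y|/2}\le|F|^{5/6}\Big(\sum_{y\in F}8^{-|y|}\Big)^{1/6}\le\rho^{-11/6}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:kraft}
Every separated down-set $D\subseteq\N^n$ satisfies
$$
\sum_{x\in D}Z(2x)^{8/3}\le\rho^{-11/6}.
$$
\end{lem}

\begin{proof}
Fix $x\in D$, and let $V,V'$ be independent vectors, each with independent coordinates of laws $\mathrm{Bin}(x_i,1/2)$. By Parseval's identity, $Z(2x)=\P(\langle V,w\rangle=\langle V',w\rangle)$. The box $[0,x]$ lies in $D$ and is therefore separated. Hence
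$$
Z(2x)=\P(V=V')=\prod_{i=1}^nu_{x_i},\qquad\text{where }u_k=4^{-k}\binom{2k}k.
$$
The indicator of the support of $x$ belongs to the separated down-set $F=D\cap\{0,1\}^n$. Grouping the elements of $D$ by their supports, and using $u_0=1$, we obtain
$$
\sum_{x\in D}Z(2x)^{8/3}\le\sum_{y\in F}\kappa^{|y|},\qquad\text{where }\kappa=\sum_{k\ge1}u_k^{8/3}.
$$
By Lemma \ref{lem:supports}, it remains to check that $\kappa\le2^{-1/2}$.

We have $u_{k+1}/u_k=(k+\frac12)/(k+1)$ and
$$
(k+\tfrac54)(k+\tfrac12)^2-(k+\tfrac14)(k+1)^2=\tfrac1{16}.
$$
So $(k+\frac14)u_k^2$ is increasing, and its limit is $1/\pi$ by Stirling's formula. Thus $u_k^2\le1/(\pi(k+\frac14))$. By the convexity of $s^{-4/3}$,
\begin{align*}
\kappa&\le\left(\frac12\right)^{8/3}+\left(\frac38\right)^{8/3}+\left(\frac5{16}\right)^{8/3}+\pi^{-4/3}\int_{15/4}^\infty s^{-4/3}\,ds\\
&<0.158+0.074+0.045+0.420=0.697<2^{-1/2}.\qedhere
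\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Take $\lambda$ from Lemma \ref{lem:cost}. Order $\N^n$ by the value of $\lambda\cdot x$, breaking ties lexicographically. This total order $\prec$ is invariant under translation and extends the coordinatewise order, so it is a well-order by Dickson's lemma. Let $D$ consist of the $\prec$-least element of each nonempty fiber of $x\mapsto\langle x,w\rangle$ on $\N^n$.

The set $D$ is separated by construction. It is also a down-set. Indeed, suppose that $y\le x\in D$ and $y\notin D$. Then some $y'\prec y$ lies in the fiber of $y$, and $x-y+y'\prec x$ lies in the fiber of $x$, a contradiction.

Let $A$ be a transversal. Then $\one-A$ is also a transversal, so we may assume that
\begin{equation}\label{eq:half}
\frac1{|A|}\sum_{a\in A}\lambda\cdot(2a-\one)\le0.
\end{equation}
For $a\in A$, let $x(a)$ be the element of $D$ in the fiber of $a$. The vectors $x(a)$ are distinct, and $\lambda\cdot x(a)\le\lambda\cdot a$. Lemmas \ref{lem:kraft} and \ref{lem:cost} give
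$$
\rho^{-11/6}\ge\sum_{a\in A}Z(2x(a))^{8/3}\ge\rho^{8/3}\sum_{a\in A}e^{-\frac83\lambda\cdot(2a-\one)}\ge\rho^{8/3}|A|,
$$
where the last step uses Jensen's inequality and \eqref{eq:half}. Since $\frac{11}6+\frac83=\frac92$, the theorem follows.
\end{proof}

\begin{rmk}
The first bound of Lemma \ref{lem:supports} proves Conjecture \ref{conj:main} exactly whenever some transversal is a down-set. For $w=(1,\dots,1)$ with $n\ge2$ no transversal is a down-set, and this is the reason for working in $\N^n$.
\end{rmk}

\section{Proof of Theorem \ref{thm:sharp}}

Call a function on $\R/\Z$ an \textit{energy} if it is a finite sum
$$
\psi(\theta)=\sum_{u\in\Z}\beta_u\sin^2(\pi u\theta),\qquad\beta_u\ge0.
$$
For an energy $\psi$ and $u\in\Z$, put
$$
f_\psi(u)=\int_0^1e^{-\psi(\theta)}\cos(2\pi u\theta)\,d\theta,\qquad\Lambda(\psi)=-\log f_\psi(0).
$$
Since $\sin^2(\pi u\theta)=(1-\cos2\pi u\theta)/2$, the function $f_\psi$ is the mass function of a symmetric compound Poisson variable. It is positive on the subgroup generated by $\{u:\beta_u>0\}$. We write $\E_\psi$ for expectation with respect to the probability density $e^{-\psi}/f_\psi(0)$ on $\R/\Z$.

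The functional $\Lambda$ is nonnegative and is monotone under pointwise comparison. It is concave by H\"older's inequality, and it is unchanged when $\psi(\theta)$ is replaced by $\psi(m\theta)$ for a positive integer $m$.

The next lemma is known. Part (1) is the inequality of Regev and Stephens-Davidowitz \cite{RS17}, carried over to random walks by Price \cite{Pri16}, and part (2) is a form of Ginibre's inequality \cite{Gin70}. We include a proof by Ginibre's duplication of variables.

\begin{lem}[Correlation inequalities]\label{lem:correlation}
Let $\psi,\psi',\psi''$ be energies, and let $f=f_\psi$.
\begin{enumerate}
\item For all $z,u\in\Z$, we have $f(z)^2f(u)^2\le f(0)^2f(z+u)f(z-u)$.
\item We have $\Lambda(\psi+\psi'+\psi'')-\Lambda(\psi+\psi')\le\Lambda(\psi+\psi'')-\Lambda(\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel
$$
K(x,y)=e^{-\psi(x+y)-\psi(x-y)}=\prod_ve^{-\beta_v}e^{\beta_v\cos(2\pi vx)\cos(2\pi vy)}
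$$
is positive semidefinite, as one sees by expanding the exponentials. Hence so is the matrix
$$
[p,q]=\int_0^1\!\!\int_0^1e^{2\pi\mathrm{i}(px-qy)}K(x,y)\,dx\,dy,\qquad p,q\in\Z.
$$
The map $(x,y)\mapsto(x+y,x-y)$ preserves Haar measure on $(\R/\Z)^2$, so $f(u)f(z)=[z+u,z-u]$. In particular $[p,p]=f(0)f(p)$. The claim is now the Cauchy--Schwarz inequality.

(2) Under $\E_\psi$, the covariance of $\cos(2\pi z\theta)$ and $\cos(2\pi u\theta)$ equals
$$
\frac{f(z+u)+f(z-u)}{2f(0)}-\frac{f(z)f(u)}{f(0)^2},
$$
which is nonnegative by (1) and the AM--GM inequality. So any two energies have nonnegative covariance under $\E_\psi$, for every energy $\psi$. For $a,b\ge0$, the derivative $\partial_a\partial_b\Lambda(\psi+a\psi'+b\psi'')$ is the negative of such a covariance. Integrating it over $[0,1]^2$ proves (2).
\end{proof}

The main step is the following bound, which has the desired leading constant for sparse subfamilies of the weights.

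\begin{lem}[Multiscale encoding]\label{lem:multiscale}
Let $w\in\R^n$ be nonzero, let $m\ge2$ be an integer, and put $h=H_\infty(S_w)$. There are $\eta_1,\dots,\eta_n\in[0,\log2]$ with $\sum_i\eta_i\le12m^2h$ such that, for every $J\subseteq[n]$,
\begin{equation}\label{eq:multiscale}
\log|\cR(w_J)|\le\left(2+\frac1{m-1}\right)h+\sum_{i\in J}\eta_i.
\end{equation}
\end{lem}

\begin{proof}
Choose a $\Q$-linear map from the rational span of the weights to $\Q$ that is injective on the finite set $\cR(w)$. Applying it and clearing denominators, we may assume that $w\in\Z^n$. Since $h>0$, we can fix $L\ge1$ with $nm^{-L}\le h$. Define
$$
\phi(\theta)=\sum_{i=1}^n\sin^2(\pi w_i\theta),\qquad t_j=\frac1{2m^{j+1}},\qquad\psi_j(\theta)=t_j\phi(m^j\theta),
$$
and put $\psi=\psi_0+\dots+\psi_{L-1}$ and $f=f_\psi$.

\smallskip
\textit{Step 1: the return probability.} The function $g(t)=\Lambda(t\phi)$ is nonnegative, nondecreasing, and concave on $[0,\infty)$. Also $g(1/2)\le h$, because
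$$
\rho(w)\le\int_0^1\prod_i|\cos(\pi w_i\theta)|\,d\theta\le\int_0^1e^{-\phi(\theta)/2}\,d\theta.
$$
The inequality $|\sin mx|\le m|\sin x|$ gives $\psi_{j+1}\le m\psi_j$. By dilation invariance and the concavity of $g$,
\begin{align*}
\Lambda(\psi_j+\psi_{j+1})-\Lambda(\psi_j)&\le g((m+1)t_j)-g(t_j)\\
&\le\frac m{m-1}\big(g(mt_j)-g(t_j)\big).
\end{align*}
By Lemma \ref{lem:correlation}(2), the left side is at least $\Lambda(\psi_0+\dots+\psi_{j+1})-\Lambda(\psi_0+\dots+\psi_j)$. We sum over $0\le j\le L-2$. The right side telescopes, since $mt_{j+1}=t_j$ and $mt_0=1/2$. Therefore
\begin{equation}\label{eq:return}
\Lambda(\psi)\le g(t_0)+\frac m{m-1}\,g(1/2)\le\left(2+\frac1{m-1}\right)h.
\end{equation}

\smallskip
\textit{Step 2: the costs.} On the subgroup generated by the weights, define $\Psi=-\log f$ and $\gamma(u)=\Psi(u)-\Psi(0)\ge0$. For $0\le j<L$, put $s_{ij}=\E_\psi\sin^2(\pi m^jw_i\theta)$, so that
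$$
\gamma(m^jw_i)=-\log(1-2s_{ij}).
$$
Jensen's inequality gives
\begin{equation}\label{eq:energy}
\sum_{i=1}^n\sum_{j<L}t_js_{ij}=\E_\psi\psi\le\log\E_\psi e^{\psi}=\Lambda(\psi).
\end{equation}
Let $\ell_i$ be the least $j<L$ with $s_{ij}>1/4$, and let $\ell_i=L$ if there is none. Set
$$
\eta_i'=m^{-\ell_i}\log2+(m-1)\sum_{j<\ell_i}m^{-j}\gamma(m^jw_i).
$$
For $j<\ell_i$ we have $s_{ij}\le1/4$, and hence $\gamma(m^jw_i)\le3s_{ij}$. If $\ell_i<L$, then $\log2\le3s_{i\ell_i}$. It follows that $\eta_i'\le m^{-L}+3(m-1)\sum_{j<L}m^{-j}s_{ij}$. By \eqref{eq:energy} and \eqref{eq:return},
\begin{equation}\label{eq:total}
\sum_i\eta_i'\le h+6m(m-1)\Lambda(\psi)\le h+6m(2m-1)h\le12m^2h.
\end{equation}

\smallskip
\textit{Step 3: randomized rounding.} Lemma \ref{lem:correlation}(1) says that
$$
\Psi(z+u)+\Psi(z-u)\le2\Psi(z)+2\gamma(u).
$$
Thus $k\mapsto\Psi(z+ku)-\gamma(u)k^2$ is concave on $\Z$. So every bounded integer-valued random variable $W$ with mean zero satisfies
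\begin{equation}\label{eq:step}
\E\Psi(z+Wu)\le\Psi(z)+\gamma(u)\,\E W^2.
\end{equation}

Fix $J$, and let $a$ be uniform on a transversal for $w_J$. Let $\zeta=(\zeta_{ij})$ be an array of independent Bernoulli variables with mean $1/m$, independent of $a$. Put $T_{i0}=1$ and $T_{i,j+1}=T_{ij}\zeta_{ij}$, so that $\E T_{ij}=m^{-j}$. Define
$$
\xi=\sum_{i\in J}\sum_{j<\ell_i}a_iT_{ij}(1-m\zeta_{ij})\,m^jw_i.
$$
The inner sum telescopes, which gives
\begin{equation}\label{eq:decode}
\langle a,w_J\rangle=\xi+\sum_{i\in J}a_iT_{i\ell_i}m^{\ell_i}w_i.
\end{equation}
Add the terms of $\xi$ in the lexicographic order of $(i,j)$. The variable $1-m\zeta_{ij}$ has mean $0$ and variance $m-1$, and it is independent of the pair formed by $a_iT_{ij}$ and the sum of the earlier terms. Gibbs' inequality and repeated use of \eqref{eq:step} yield
$$
H(\xi)\le\E\Psi(\xi)\le\Lambda(\psi)+(m-1)\sum_{i\in J}\sum_{j<\ell_i}m^{-j}\gamma(m^jw_i).
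$$
Given $\zeta$, identity \eqref{eq:decode} recovers $a$ from $\xi$ and those bits $a_i$ for which $T_{i\ell_i}=1$. Therefore
$$
\log|\cR(w_J)|=H(a\mid\zeta)\le H(\xi)+\sum_{i\in J}m^{-\ell_i}\log2\le\Lambda(\psi)+\sum_{i\in J}\eta_i'.
$$

Finally, put $\eta_i=\min\{\eta_i',\log2\}$. Apply the last inequality to the set $\{i\in J:\eta_i'\le\log2\}$. Each of the other weights in $J$ at most doubles the number of subset sums. Together with \eqref{eq:return} and \eqref{eq:total}, this proves the lemma.
\end{proof}

To return from a subfamily to all the weights, we model the numbers of subset sums by a down-set. The proof is the classical generalized Wronskian argument. The case $K=\one$ is close to Pajor's form of the Sauer--Shelah lemma \cite{Paj85}.

\begin{lem}\label{lem:model}
Let $G$ be an abelian group and $v\in G^r$. For $l\in\N^r$, put $N(l)=|\{\langle x,v\rangle:x\in[0,l]\}|$. For every $K\in\N^r$ there is a down-set $D\subseteq[0,K]$ such that
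$$
|D|=N(K)\qquad\text{and}\qquad|D\cap[0,l]|\le N(l)\quad\text{for all }l\le K.
$$
\end{lem}

\begin{proof}
We work in the group algebra of $G$ over the field $\Q(y_1,\dots,y_r)$. Let $z_i$ be the basis element corresponding to $v_i$, and let $V_l$ be the span of the monomials $z^x$ with $x\in[0,l]$. Then $\dim V_l=N(l)$. Let $\partial_i=\partial/\partial y_i$ act on the coefficients, and put $P=\prod_i(1+y_iz_i)^{K_i}$. For $x\in[0,K]$, the derivative $\partial^xP$ is a nonzero rational multiple of
\begin{equation}\label{eq:derivative}
\prod_{i=1}^rz_i^{x_i}(1+y_iz_i)^{K_i-x_i},
\end{equation}
and all other derivatives vanish. The polynomials $T^j(1+y_iT)^{K_i-j}$ with $0\le j\le K_i$ vanish to distinct orders at $T=0$, so they span the polynomials in $T$ of degree at most $K_i$. Hence the derivatives of $P$ span $V_K$.

Let $D$ be the set of $x\in\N^r$ for which $\partial^xP$ is not a linear combination of lexicographically earlier derivatives. It indexes a basis of $V_K$, so $|D|=N(K)$. If $x\notin D$, applying $\partial_i$ to such a linear combination shows that $x+e_i\notin D$. Thus $D$ is a down-set. For $x\le l\le K$, the element \eqref{eq:derivative} lies in $V_l\cdot\prod_i(1+y_iz_i)^{K_i-l_i}$, a space of dimension at most $N(l)$. This gives the bound on $|D\cap[0,l]|$.
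\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We discard the zero weights. Let $h$ and $\eta_i$ be as in Lemma \ref{lem:multiscale}, and put $M=18m^3$. We will use that $\frac1{m-1}+\frac1m\le\frac3m$.

(1) Apply Lemma \ref{lem:model} with $v=w$ and $K=\one$. Every $x\in D$ satisfies $2^{|x|}=|D\cap[0,x]|\le N(x)$, so the weights in its support are dissociated and $|x|\le d(w)$. Let $J$ contain each index independently with probability $1/M$. Then
$$
\E|\cR(w_J)|\ge\sum_{x\in D}M^{-|x|}\ge M^{-d(w)}|\cR(w)|.
$$
On the other hand, $e^\eta-1\le3\eta/2$ for $0\le\eta\le\log2$, and so
$$
\E\exp\Big(\sum_{i\in J}\eta_i\Big)=\prod_{i=1}^n\left(1+\frac{e^{\eta_i}-1}M\right)\le\exp\left(\frac{18m^2h}M\right)=e^{h/m}.
$$
By \eqref{eq:multiscale}, $\E|\cR(w_J)|\le e^{(2+3/m)h}$. The two bounds together prove (1).

(2) Let $v_1,\dots,v_r$ be the distinct weights, with multiplicities $K_1,\dots,K_r\ge k$. Take $N$ and $D$ from Lemma \ref{lem:model}, so that $|D|=|\cR(w)|$, and put $l_j=\lfloor K_j/M\rfloor$. Form $J$ by choosing, for each $j$, the $l_j$ copies of $v_j$ with the smallest costs $\eta_i$. Then $\sum_{i\in J}\eta_i\le12m^2h/M\le h/m$, and \eqref{eq:multiscale} gives
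\begin{equation}\label{eq:smallbox}
\log N(l)\le(2+3/m)h.
\end{equation}

Put $b=\lfloor k/(2M)\rfloor$, and define $\sigma:\N\to\N$ by
$$
\sigma(t)=\begin{cases}t,&t<b,\\ b+\lfloor(t-b)/(2M)\rfloor,&t\ge b.\end{cases}
$$
We have $\sigma(t)\le t$, and $\sigma(t)\le K_j/M$ whenever $t\le K_j$. Applied to each coordinate, $\sigma$ therefore maps $D$ into $D\cap[0,l]$. A point of $D\cap[0,l]$ with exactly $s$ coordinates that are at least $b$ has at most $(2M)^s$ preimages. Since $D\cap[0,l]$ is a down-set, such a point also forces
$$
\left(\frac k{2M}\right)^s\le(b+1)^s\le|D\cap[0,l]|\le N(l).
$$
Hence
$$
\log|D|\le\left(1+\frac{\log(2M)}{\log k-\log(2M)}\right)\log N(l).
$$
As $2M=36m^3$, this and \eqref{eq:smallbox} prove (2).
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

We first restate Theorem \ref{thm:constant} in a form that can be averaged over subfamilies.

\begin{lem}\label{lem:additive}
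For every $v\in G^r$ there are $h_1,\dots,h_r\in[0,\log2]$ with sum $\log|\cR(v)|$ such that
$$
\rho(v_J)\le\exp\Big(-\frac29\sum_{i\in J}h_i\Big)\qquad\text{for all }J\subseteq[r].
$$
\end{lem}

\begin{proof}
Take $D$ from Lemma \ref{lem:model} with $K=\one$. Let $W$ be uniform on $D$, and put $h_i=H(W_i\mid W_1,\dots,W_{i-1})$. These numbers sum to $\log|D|=\log|\cR(v)|$. Since $D$ is a down-set, $W_J$ takes $|D\cap[0,\one_J]|\le|\cR(v_J)|$ values, where $\one_J$ is the indicator of $J$. By the chain rule, and because conditioning does not increase entropy,
$$
\log|\cR(v_J)|\ge H(W_J)\ge\sum_{i\in J}h_i.
$$
Now apply Theorem \ref{thm:constant} to $v_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) Let $g_{i0},\dots,g_{iq_i}$ be the atoms of $Y_i$, and let $v$ be the family of all differences $v_{ij}=g_{ij}-g_{i,j-1}$ with $1\le j\le q_i$. The support of $S$ lies in a translate of $\cR(v)$. So the numbers $h_{ij}$ given by Lemma \ref{lem:additive} have sum at least $H_0(S)$.

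The law of $Y_i$ dominates the measure $p\sum_{j=1}^{q_i}\frac12(\delta_{g_{i,j-1}}+\delta_{g_{ij}})$. We can therefore sample $Y_i$ by first selecting at most one index $j$, each with probability $p$. If $j$ is selected, $Y_i$ is uniform on $\{g_{i,j-1},g_{ij}\}$. Otherwise it is drawn from the normalized remainder of its law. Let $J$ be the set of selected pairs $(i,j)$. Given $J$, the variable $S$ is a copy of $S_{v_J}$ plus an independent variable. Hence
$$
e^{-H_\infty(S)}\le\E\rho(v_J)\le\prod_{i=1}^n\Big(1-p\sum_{j=1}^{q_i}\big(1-e^{-2h_{ij}/9}\big)\Big).
$$
Since $1-e^{-2t/9}\ge t/5$ for $0\le t\le\log2$, the product is at most $e^{-pH_0(S)/5}$.

(2) Let $Q$ be the least power of two with $Q\ge\sqrt q$, so that $2\le Q\le q$ and $Q^2<4q$. Let $v$ be the family of weights $2^jw_i$ with $0\le j<\log_2Q$. Expanding $U_i$ in base $Q$ shows that the support of $S$ lies in $\{s+Qs':s,s'\in\cR(v)\}$. Thus $H_0(S)\le2\log|\cR(v)|$. Take the numbers $h_{ij}$ given by Lemma \ref{lem:additive}, and put $h_i=\sum_jh_{ij}\le\log Q$.

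Cut $\{0,\dots,q-1\}$ into full blocks of length $Q$ and a remainder of length less than $Q$. The remainder has probability $\varepsilon\le\min\{1/2,4/Q\}$. Given that $U_i$ lies in a specified full block, $U_iw_i$ is a translate of the Bernoulli sum with weights $(2^jw_i)_j$. Conditioning on the blocks gives
$$
e^{-H_\infty(S)}\le\prod_{i=1}^n\beta(h_i),\qquad\text{where }\beta(t)=\varepsilon+(1-\varepsilon)e^{-2t/9}.
$$
We have $\beta(\log Q)\le\min\{0.93,\,5Q^{-2/9}\}\le Q^{-c}$ for an absolute constant $c>0$. Since $\log\beta$ is convex and vanishes at $0$, it follows that $\beta(t)\le e^{-ct}$ on $[0,\log Q]$. Therefore $H_\infty(S)\ge c\log|\cR(v)|\ge cH_0(S)/2$.
\end{proof}

\section{Further directions}

\begin{enumerate}
\item \textbf{The sharp constant.} By Theorem \ref{thm:sharp}(1), a vector with $H_0(S_w)\ge(2+\varepsilon)H_\infty(S_w)$ must contain a dissociated family of at least $c(\varepsilon)H_\infty(S_w)$ weights, for some $c(\varepsilon)>0$. This is the case that remains open. Adjusting the exponents in Section 2 cannot settle it: supports and coefficients are counted separately there, and $\sum_ku_k^s$ diverges for $s\le2$.

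\item \textbf{Intermediate statements.} Conjecture \ref{conj:main} would imply the bound $H_0(S_w)\le2H(S_w)$ for Shannon entropy, and also the bound \eqref{eq:error} with error term $O(d)$. We do not know how to prove either.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ES06} F. Eisenbrand and G. Shmonin. Carath\'eodory bounds for integer cones. \textit{Oper. Res. Lett.}, 34:564--568, 2006.

\bibitem{Gin70} J. Ginibre. General formulation of Griffiths' inequalities. \textit{Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem{Hal77} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \textit{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{JSS21} V. Jain, A. Sah, and M. Sawhney. Anticoncentration versus the number of subset sums. \textit{Adv. Comb.}, Paper No. 6, 2021.

\bibitem{KKS95} J. Kahn, J. Koml\'os, and E. Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \textit{J. Amer. Math. Soc.}, 8:223--240, 1995.

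\bibitem{Li26} J. Li. Multiplicative comparisons of R\'enyi entropies for weighted Bernoulli sums. arXiv:2609.01529, 2026.

\bibitem{NPSW23} J. Nederlof, J. Pawlewicz, C. M. F. Swennenhuis, and K. W\c{e}grzycki. A faster exponential time algorithm for bin packing with a constant number of bins via additive combinatorics. \textit{SIAM J. Comput.}, 52, 2023.

\bibitem{Paj85} A. Pajor. \textit{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, Paris, 1985.

\bibitem{Pri16} T. M. Price. An inequality for the heat kernel on an Abelian Cayley graph. arXiv:1612.07306, 2016.

\bibitem{RS17} O. Regev and N. Stephens-Davidowitz. An inequality for Gaussians on lattices. \textit{SIAM J. Discrete Math.}, 31:749--757, 2017.

\bibitem{Stu96} B. Sturmfels. \textit{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, Providence, 1996.

\end{thebibliography}

\end{document}
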